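\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\ev}{\Lambda^{\mathrm{ev}}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{One-point functions of symplectic fermion orbifolds\\ on arbitrary cubic curves}
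\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The even part of $d$ pairs of symplectic fermions has $2^{2d-1}+3$ independent one-point functions on a complex torus. We determine the corresponding dimension for every Weierstrass cubic, smooth or singular, over every field. For $d\ge3$ the coinvariants are free of rank $2^{2d-1}+3$ over any ring containing $1/2$. Over $\C$ we deduce, in every weight, the exact set of modular forms that occur as values of one-point functions. We also find the dimension for all abelian orbifolds on elliptic curves in every characteristic.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the space of one-point functions of $\F^+$, the even part of the vertex operator superalgebra $\F$ of $d$ pairs of symplectic fermions. Abe \cite{A} showed that $\F^+$ satisfies Zhu's finiteness condition and is not rational. Its one-point functions include the pseudo-traces introduced by Miyamoto \cite{M1}.

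Arike and Nagatomo \cite[Theorem 6.3.2]{AN} produced $2^{2d-1}+3$ independent one-point functions and evaluated them at the vacuum. Their conjecture that there are no others was proved by Adamovi\'c and \v{C}eperi\'c \cite{AC}, who determined Zhu's algebra and the $C_2$-algebra. Gui and Zhang \cite{GZ} have since shown, for every $C_2$-cofinite vertex operator algebra, that pseudo-traces on a projective generator give all one-point functions; see also \cite{GR,St}. All of this is over $\C$.

Zhu's relations make sense for any Weierstrass cubic $E$ over any commutative ring. They define a module of coinvariants $H_E(\F^+)$, whose dual over a field we denote by $\CC_E(\F^+)$. Our main result, Theorem \ref{main}, gives its dimension in all cases. Over a field of characteristic $p\ge0$ we have $\dim\CC_E(\F^+)=2^{2d-1}+n(E)$, where $n(E)$ is as follows:
\begin{equation}\label{table}
\begin{array}{l|l|c}
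p&E&n(E)\\ \hline
p\ne2&\text{any cubic not in the next three rows}&3\\
p\neq2,3&\text{cuspidal, }d=1&6\\
p=3&\text{cuspidal, }d=1&9\\
p=3&\text{cuspidal, }d=2&13\\ \hline
p=2&\text{ordinary or nodal}&1\\
p=2&\text{supersingular}&0\\
p=2&\text{cuspidal}&\infty
\end{array}
\end{equation}
For an elliptic curve, $n(E)$ is therefore always the number of geometric points of order two. The smooth and nodal cases over $\C$ are those of \cite{AN,AC}, and our proof is independent of these papers. For $d\ge3$ we also give an explicit basis of $H_E(\F^+)$ over every ring containing $1/2$.

The description of $H_E$ over the whole family of cubics has an application over $\C$. We evaluate the pseudo-trace functions of \cite{AN} at every vector, and Theorem \ref{range} determines which modular forms occur as their values. In every weight the only constraint is a congruence modulo $q^2$. This is a logarithmic counterpart of a theorem of Dong and Mason \cite{DM} on the moonshine module.

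Theorem \ref{abelian} extends the count on elliptic curves to all abelian orbifolds. Over $\C$ the answer is the sum over twisted sectors that orbifold theory predicts. The point here is that one formula holds in every characteristic, including those dividing the order of the group. As an application we show that the upper bound by symmetric linear functions on Zhu's algebra \cite[Theorem 3.3.6]{AN}, which is attained for $\F^+$, can be strict.

The proofs rest on one observation. A correlation function of several fermions is at first only a formal series, but it is an elliptic function when two of the points are translated together. These translations generate a subgroup of finite index, so the series is algebraic. Products of fields modulo the relations of a fixed-point subalgebra also play a role in work on the $C_2$-cofiniteness of orbifolds, which is due to Miyamoto \cite{M2} for solvable groups and to Riesen \cite{Ri} in general. Conformal blocks in positive characteristic are developed by Griffin \cite{Gr}, and vertex operators attached to a formal group by Li \cite{L}. For earlier free-field computations of torus amplitudes see \cite{Ru,GR}.

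Sect.~\ref{s2} sets up symplectic fermions on a cubic. In Sect.~\ref{s3} we define the coinvariants and prove the algebraicity lemma. Sect.~\ref{s4} proves \eqref{table}, Sect.~\ref{s5} treats the values of pseudo-trace functions, and Sect.~\ref{s6} treats abelian orbifolds.

\section{Preliminaries}\label{s2}

In this section we fix notation over a commutative ring $R$. All constructions commute with change of rings.

\subsection{Weierstrass cubics}

Let $E$ be the cubic $y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6$ with $a_i\in R$, with no condition on the discriminant. We use the parameter $t=-x/y$ and the invariant differential $\varpi=(1+a_1t+\cdots)dt$ of \cite[Chapter IV]{Si}. Write $f'=df/\varpi$, so that $x'=2y+a_1x+a_3$. The ring $\OO=R[x,y]\subset R((t))$ has a basis with leading terms $1,t^{-2},t^{-3},\dots$, so
\begin{equation}\label{split}
R((t))=\OO\oplus Rt^{-1}\oplus tR[[t]].
\end{equation}
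The letters $z,u,v,w$ denote points of the formal group of $E$, and sums of points refer to its group law. Thus $R[[u,v]]$ consists of the power series in $t(u),t(v)$. We need four facts:
\begin{gather}
g\in\OO\iff\Res fg\varpi=0\ \text{ for all }f\in\OO\qquad(g\in R((t))),\label{res}\\
f(z+u)\in\OO[[u]]\qquad(f\in\OO),\label{transl}\\
x(u-v)-\frac{t'(u)t'(v)}{(t(u)-t(v))^2}\in R[[u,v]],\label{kernel}\\
x(u)-x(v)\in R[[u,v]]^\times\cdot\frac{t(u+v)\,t(u-v)}{t(u)^2t(v)^2}.\label{diff}
\end{gather}
The implication $\Leftarrow$ in \eqref{res} follows from $\Rightarrow$ and \eqref{split} by looking at the lowest term. The other assertions reduce to the universal ring $\Z[a_1,\dots,a_6]$, embedded in $\C$, where they follow from the classical properties of $\wp$. By \eqref{kernel}, for $f\in R[[u]]$ we have
\begin{equation}\label{der}
\Res_u x(u-v)f(u)\varpi=f'(v),
\end{equation}
where the left side is expanded in powers of $t(v)$.

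\subsection{Symplectic fermions on a cubic}

Let $\h$ be the free $R$-module with basis $\phi^i,\psi^i$ $(1\le i\le d)$ and the alternating form with $\langle\psi^i,\phi^j\rangle=\delta_{ij}$ and $\langle\phi^i,\phi^j\rangle=\langle\psi^i,\psi^j\rangle=0$. Let $\F$ be the exterior algebra on the elements $h_{-n}$ of weight $n$ $(h\in\h,\ n\ge1)$. The modes satisfy $[h_m,\bar h_n]_+=m\langle h,\bar h\rangle\delta_{m+n,0}$, and $h_n\vac=0$ for $n\ge0$. Define fields by
\[
h[z]\,\varpi=\sum_{n\in\Z}h_nt^{-n-1}dt.
\]
The operators $\Res fh[z]\varpi$ and $\Res g\bar h[z]\varpi$ have anticommutator $\langle h,\bar h\rangle\Res g\,df$. So, up to isomorphism, what follows does not depend on the parameter or on the Weierstrass equation.

For a word $I=(h^1,\dots,h^n)$ define operators $\mathcal N_I(z)$ recursively by
\begin{equation}\label{wick}
h^1[z_1]\cdots h^n[z_n]=\sum_\sigma\sgn(\sigma)\prod_{(i,j)\in\sigma}\langle h^i,h^j\rangle\,x(z_i-z_j)\cdot\mathcal N_{I\setminus\sigma}(z).
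\end{equation}
Here $\sigma$ runs over the sets of disjoint pairs $i<j$, and $\sgn(\sigma)$ is the sign of the permutation moving these pairs to the front. By \eqref{kernel} and Wick's theorem, $\mathcal N_I$ has no poles on the diagonals. Put
\[
\Phi_I(z)=h^1[z_1]\cdots h^n[z_n]\vac,\qquad N_I(z)=\mathcal N_I(z)\vac\in\F[[z_1,\dots,z_n]].
\]
We regard $\Phi_I$ as a power series divided by $\prod_{i<j}t(z_i-z_j)^2$. The coefficient of $\prod t(z_i)^{m_i}$ in $N_I$ is alternating in the elements $h^i_{-m_i-1}$, and equals their product plus terms of lower weight. These coefficients therefore provide a basis of $\F$, and we may define vertex operators by
\[
Y[N_I(u),z]=\mathcal N_I(z+u_1,\dots,z+u_n),
\]
expanded in $u$. Then \eqref{wick} gives
\begin{equation}\label{assoc}
Y[\Phi_I(u),z]\Phi_J(v)=\Phi_{IJ}(z+u,v),
\end{equation}
where the denominators not involving $z$ are cleared and both sides are expanded in $u,v$.

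Let $A$ be a finite abelian group. Give each basis vector $h$ a degree $\alpha(h)\in A$, with $\alpha(\psi^i)=-\alpha(\phi^i)$. We assume that the degrees generate $A$ and that some homomorphism $A\to\Z/2$ sends them all to $1$. The \emph{abelian orbifold} $V\subset\F^+$ is the part of $\F$ of degree $0$. A word of homogeneous vectors, or a set of positions in it, is \emph{neutral} if its total degree is $0$. For $A=\Z/2$ we have $V=\F^+$, and neutral means of even length.

\section{The space of one-point functions}\label{s3}

In this section we define the coinvariants of $V$ and describe their linear forms by correlation functions.

\subsection{Coinvariants}\label{s31}

\begin{definition}
Let $H_E(V)$ be the quotient of $V$ by the span of the elements
\[
\Res_z f(z)\,Y[a,z]b\;\varpi\qquad(a,b\in V,\ f\in\OO).
\]
If $R$ is a field, $\CC_E(V)$ is the dual space of $H_E(V)$.
\end{definition}

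For smooth $E$ these are the usual coinvariants \cite{FB}, with the vertex algebra bundle trivialized by translations. Over the universal ring, $H_E(V)$ is graded by weight if $a_i$ has weight $i$.

Let $G_{2m}$ be the Eisenstein series of the lattice $2\pi i(\Z+\Z\tau)$, and take
\begin{equation}\label{family}
R=\C[G_4,G_6],\qquad x=\wp(z),\quad y=\wp'(z)/2,\quad\varpi=dz.
\end{equation}
Expanding the fields in $z$ identifies $Y[\ ,z]$ with Zhu's second vertex algebra structure \cite{Z}, with his variable rescaled by $2\pi i$. Since $\OO$ is spanned by $1,\wp,\wp',\dots$, we get $H_E(V)=(V\otimes R)/O_q(V)$ in the notation of \cite[Sect.~3.1]{AN}. The space $\CC(V)$ of one-point functions consists of the holomorphic families of linear forms on this module that satisfy Zhu's differential equation. That equation determines all $\tau$-derivatives, so evaluation at any $\tau$ embeds $\CC(V)$ in $\CC_{E_\tau}(V)$.

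At the nodal fibre $q=0$ the relations become $a\circ b$ and $a*b-b*a$. So there $\CC_E(V)$ is the space of symmetric linear functions on Zhu's algebra $A_0(V)$ \cite{Z}. For the cuspidal cubic $y^2=x^3$, over any ring, the group law is additive, $x=t^{-2}$, and the relations are $a_{(n)}b$ for $n=0$ and $n\le-2$.

\subsection{Correlation functions}

For a linear map $\ell$ from $V$ to a finite free $R$-module and a neutral word $I$, put $F_I=\ell(\Phi_I)$. Let $S$ be a set of positions. Translate the variables in $S$ by $z$, clear the denominators not involving $z$, and expand in the $z_i$. We call $F_I$ \emph{elliptic along $S$} if all components of all coefficients lie in $\OO$. By \eqref{res}, \eqref{assoc} and the skew-symmetry of $\Phi_I$, we have:

\begin{lemma}\label{elliptic}
The map $\ell$ factors through $H_E(V)$ if and only if every $F_I$ is elliptic along every neutral set.
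\end{lemma}

The next lemma turns ellipticity in several directions into algebraicity.

\begin{lemma}\label{hartogs}
Let $R=k$ be a field, $\ell\in\CC_E(V)$, and $S_1,\dots,S_r$ neutral sets of positions in a neutral word $I$. Substitute $z_i=\sum_{j:\,i\in S_j}u_j$ in $F_I$, and suppose that no $t(z_i-z_l)$ with $i\ne l$ becomes zero. If $D\in\OO^{\otimes r}$ and
\[
DF_I\in k[[u_1,\dots,u_r]]\bigl[t(u_1)^{-1},\dots,t(u_r)^{-1}\bigr],
\]
then $DF_I\in\OO^{\otimes r}$.
\end{lemma}
\begin{proof}
Fix $j$, and regard $DF_I$ as a series in the other variables with coefficients in $k((t(u_j)))$. Let $\Theta$ be the product of the $t(z_i-z_l)^2$ over the pairs not separated by $S_j$. It is non-zero and does not involve $u_j$. By Lemma \ref{elliptic}, $\Theta DF_I$ has coefficients in $\OO$. If a linear form $\lambda$ on $k((t))$ kills $\OO$, then $\Theta\lambda(DF_I)=0$, and so $\lambda(DF_I)=0$. Hence $DF_I$ has coefficients in $\OO$.

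Thus $DF_I$ is fixed by the projection onto $\OO$ in \eqref{split}, applied in any one variable. The composite of these $r$ projections uses only finitely many coefficients, so its value lies in $\OO^{\otimes r}$.
\end{proof}

\subsection{Gaussian maps}

Let $C$ be a supercommutative $R$-algebra, finite free over $R$. For each basis vector $h$ choose an odd $\xi_h\in C$ with $\xi_h^2=0$, and a series $B_h\in x+C_{\bar0}[[z]]$, with $B_{\psi^i}(z)=B_{\phi^i}(-z)$. The associated \emph{Gaussian map} $Z:V\to C$ is defined on words in the basis vectors by
\begin{equation}\label{gauss}
Z(\Phi_I)=\sum_\sigma\sgn(\sigma)\prod_{(i,j)\in\sigma}\langle h^i,h^j\rangle B_{h^i}(z_i-z_j)\prod_{l\notin\sigma}\xi_{h^l}.
\end{equation}
It is well defined. Indeed, by \eqref{wick} the formula says that $Z(N_I)$ is the same sum with $B_h-x$ in place of $B_h$, and this is a power series with alternating coefficients.

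\section{The coinvariants of $\F^+$}\label{s4}

In this section $V=\F^+$. We construct linear forms on $H_E=H_E(\F^+)$, and then use the four-point function to bound their number.

\subsection{Construction of linear forms}\label{s41}

Let $Z_0:V\to\ev\h$ be the Gaussian map with $\xi_h=h$ and $B_h=x$. It factors through $H_E$ by \eqref{transl}, and $Z_0(N_I)=h^1\cdots h^n$. Let $\varepsilon:\Lambda\h\to R$ be the scalar part, and put
\[
\iota(h^1\cdots h^n)=\sum_{i<j}(-1)^{i+j-1}\langle h^i,h^j\rangle\prod_{l\ne i,j}h^l.
\]
Replacing $x$ by $x-\kappa$, for a constant $\kappa$, replaces $Z_0$ by $\exp(-\kappa\iota)Z_0$.

Now take $R_0=\Z[\frac12][a_2,a_4,a_6]$ and the cubic $y^2=Q(x)=x^3+a_2x^2+a_4x+a_6$. The ring $R_1=R_0[e]/(Q(e))$ is free of rank $3$. Over it we can write
\[
Q(x)=(x-e)\bigl((x-\kappa)^2-\delta\bigr),
\]
and $R_1$ is the polynomial ring $\Z[\frac12][e,\kappa,\delta]$. Let $Z_1:V\to R_1$ be the Gaussian map with $\xi_h=0$ and all $B_h$ equal to
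\begin{equation}\label{B}
B=\sqrt{(x-\kappa)^2-\delta}=x-\kappa-\frac{\delta}{2(x-\kappa)}-\frac{\delta^2}{8(x-\kappa)^3}-\cdots.
\end{equation}
Since $B\equiv x-\kappa$ modulo $\delta$, there is a map $Z_2:V\to R_1$ with
\begin{equation}\label{Z2}
Z_1=\varepsilon\exp(-\kappa\iota)Z_0+\delta Z_2.
\end{equation}
Define $w_n\in V$ by $N_{(\psi^1,\phi^1)}(z,0)=\sum_n w_nt^n$.

\begin{proposition}\label{lower}
The map $(Z_0,Z_2)$ induces a surjection $H_E\to\ev\h\oplus R_1$. A basis of the target is given by the images of $w_2,w_4,w_6$ and of the vectors $N_I(0)$, where $I$ runs over the subsets of even size of the basis of $\h$.
\end{proposition}
\begin{proof}
Embed $R_1$ in $\C$. Then $B=\pm(\sqrt{x-e}\,)'$ is meromorphic on the universal cover of $E$, has poles only at the periods, and changes at most by a sign under each period. In each non-zero term of \eqref{gauss}, an even number of pairs join a given neutral set to its complement. So the signs cancel, and $Z_1$ factors through $H_E$ by Lemma \ref{elliptic}. The same holds for $Z_2$, as $R_1$ is a domain.

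For $n>0$ we have $Z_0(w_n)=0$, and $\sum Z_2(w_n)t^n=(B-x+\kappa)/\delta$. Modulo $(a_2,a_4,a_6)$ we have $x=t^{-2}$, $\kappa=-e/2$ and $\delta=-3e^2/4$. Then \eqref{B} gives
\[
Z_2(w_2)\equiv-\tfrac12,\qquad Z_2(w_4)\equiv\tfrac14e,\qquad Z_2(w_6)\equiv-\tfrac1{32}e^2.
\]
By the graded Nakayama lemma these three elements form a basis of $R_1$.
\end{proof}

\begin{proposition}\label{lower2}
Let $R=\mathbb F_2[a_6]$, let $E$ be $y^2+xy=x^3+a_6$, and let $b=x^{-1}+\cdots\in R[[t]]$ be the solution of $a_6b^2+xb+1=0$. There is a linear form $\ell$ on $H_E$ with $\ell(\vac)=0$ and $F_{(h,\bar h)}=\langle h,\bar h\rangle b(z_1-z_2)$.
\end{proposition}
\begin{proof}
The series $r=(y+a_6b)/x$ satisfies $r^2+r=x$. Hence $r(z+u)-r(z)$ is the solution without constant term of $\rho^2+\rho=x(z+u)-x(z)$, and it lies in $\OO[[u]]$. Over $R[\epsilon]/(\epsilon^2)$ put
\[
B=x+\epsilon a_6b=(1+\epsilon r)(x+\epsilon y).
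\]
Then $B(z+u)\in(1+\epsilon r(z))\OO[\epsilon][[u]]$ and $(1+\epsilon r)^2=1$. As in the last proof, the Gaussian map with $\xi_h=0$ and $B_h=B$ factors through $H_E$. Its coefficient of $\epsilon$ is divisible by $a_6$, and the quotient is the required form.
\end{proof}

\subsection{Reduction to two-point functions}

Let $R=k$ be an algebraically closed field of characteristic $p$. We exclude the cuspidal cubic with $p=2$, that is, the case $2=a_1=a_3=0$. Then
\[
t(2z)=2t-a_1t^2-2a_2t^3+(a_1a_2-7a_3)t^4+\cdots\ne0.
\]
Call $\ell\in\CC_E(V)$ \emph{reduced} if $\ell(N_I(0))=0$ for all neutral $I$, including the empty word. The reduced forms are a complement to the $2^{2d-1}$-dimensional space of forms that factor through $Z_0$. Let $n(E)$ be the dimension of this complement.

Since $\OO\cap k[[t]]=k$, a power series that is elliptic along $S$ is invariant under translation of the variables in $S$. So for reduced $\ell$ we can write
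\[
F_{(h,\bar h)}=\beta_{h,\bar h}(z_1-z_2),\qquad\beta_{h,\bar h}(0)=0,\qquad\beta_{\bar h,h}(z)=-\beta_{h,\bar h}(-z).
\]

\begin{lemma}\label{two}
A reduced form is determined by the series $\beta_{h,\bar h}$.
\end{lemma}
\begin{proof}
Suppose that they vanish, and let $I$ be a shortest word with $F_I\neq0$. It has length at least $4$, and $F_I=\ell(N_I)$ is a power series. Translating $\{1,2\}$ and $\{1,3\}$ by $z$, and $\{2,3\}$ by $-z$, gives $F_I(2z,z_2,\dots)=F_I(0,z_2,\dots)$. So $F_I$ does not depend on $z_1$, nor likewise on any other variable. Hence $F_I=\ell(N_I(0))=0$, a contradiction.
\end{proof}

For a word of length $4$ write $g_{ij}=\langle h^i,h^j\rangle$ and $\beta_{ij}=\beta_{h^i,h^j}$. Substitute
\[
(z_1,z_2,z_3,z_4)=(u+v+w,\,u,\,v,\,w),
\]
so that $u,v,w$ translate $\{1,2\},\{1,3\},\{1,4\}$. With $P=\ell(N_I)$, \eqref{wick} gives
\begin{equation}\label{four}
\begin{gathered}
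F_I=P+T_{14,23}(u,v)-T_{13,24}(u,w)+T_{12,34}(v,w),\\
T_{ij,kl}(u,v)=g_{ij}\,x(u+v)\beta_{kl}(u-v)+g_{kl}\,x(u-v)\beta_{ij}(u+v).
\end{gathered}
\end{equation}

\begin{lemma}\label{constraints}
Every $\beta_{h,\bar h}$ belongs to
\[
\mathscr B=\{\,b\in tk[[t]]\mid x'(u)^2\,b(2u)\in\OO\,\}.
\]
Moreover,
\begin{equation}\label{residue}
g_{14}\beta_{23}'(-2v)+g_{23}\beta_{14}'(2v)=g_{13}\beta'_{24}(-2w)+g_{24}\beta'_{13}(2w).
\end{equation}
In particular, $\beta'_{h,\bar h}$ is constant if $\langle h,\bar h\rangle=0$.
\end{lemma}
\begin{proof}
Let $D=(x(u)-x(v))^2(x(u)-x(w))^2(x(v)-x(w))^2$. By \eqref{diff} and Lemma \ref{hartogs}, $DF_I\in\OO^{\otimes3}$. At $u=v$ only the term containing $x(u-v)$ survives, so
\[
g_{23}\,x'(u)^2\beta_{14}(2u)\,(x(u)-x(w))^4\in\OO^{\otimes2}.
\]
Taking $g_{23}=1$ and the leading coefficient in $w$ proves the first assertion.

Ellipticity along $\{1,2\}$ gives $\Res_uF_I\varpi=0$, which is \eqref{residue} by \eqref{der}. For the last assertion take $g_{14}=0$ and $g_{23}=1$.
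\end{proof}

The tensors $h\otimes\bar h$ with $\langle h,\bar h\rangle=0$ span the kernel of the form $\h\otimes\h\to k$. Therefore, if $\beta$ vanishes on orthogonal pairs, then $\beta_{h,\bar h}=\langle h,\bar h\rangle b$ for one even series $b\in\mathscr B$. In that case we call $\beta$ \emph{scalar}.

\begin{proposition}\label{noncusp}
If $E$ is smooth or nodal, then $n(E)$ is given by \eqref{table}.
\end{proposition}
\begin{proof}
Let $p\ne2$ and write $E$ as $y^2=Q(x)$. Counting pole orders shows that the elements of $\mathscr B$ are given by
\begin{equation}\label{shape}
b(2u)=\frac{U_2(x)}{Q(x)}+\frac{U_1(x)}{y},\qquad\deg U_i\le i.
\end{equation}
Suppose that $b'$ is constant. Separating even and odd parts, we find that $(U_2/Q)'=0$ and that
\[
(U_1/y)'=2\,\frac{dU_1}{dx}-\frac{U_1}{Q}\frac{dQ}{dx}
\]
is constant. The polynomial $Q$ has at least two distinct roots, and their multiplicities are $1$ or $2$. If $U_2\ne0$, then $U_2/Q$ has a pole of order $1$ or $2$ in $x$, so its derivative is non-zero. Hence $U_2=0$. Also $U_1$ vanishes at each root of $Q$, so $U_1=0$. Thus $\beta$ is scalar by Lemma \ref{constraints}. The even part of $\mathscr B$ has dimension $3$, so $n(E)\le3$. Equality follows from Proposition \ref{lower}.

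Let $p=2$. If $a_1=0$, the curve is supersingular and $x'=a_3$ is a non-zero constant. Then $\mathscr B=0$ and $n(E)=0$.

If $a_1\neq0$, the curve is ordinary or nodal, and we can write it as $y^2+xy=x^3+a_6$. Here $x'=x$ and $y'=x^2+y$. For $b\in\mathscr B$, the function $x^2b(2u)$ lies in the span of $1,x,y$ and has derivative zero. It is therefore constant, and $\dim\mathscr B\le1$. After subtracting a form that factors through $Z_0$, Proposition \ref{lower2} gives a non-zero reduced form, whose series $b$ must span $\mathscr B$. Differentiating $a_6b^2+xb+1=0$ gives $b'=b$, which is not constant. So $\beta$ is always scalar and $n(E)=1$.
\end{proof}

\subsection{The cuspidal cubic}

\begin{proposition}\label{cusp}
Let $p\ne2$ and let $E$ be $y^2=x^3$. The reduced forms have dimension $1$ in each of the weights $4,6,8$. In weight $3$ they have dimension $3$ if $d=1$. In weight $5$ they have dimension $d(2d+1)$ if $p=3$ and $d\le2$. There are no others.
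\end{proposition}
\begin{proof}
Here $H_E$ is graded, and we identify a point with its parameter. A reduced form of weight $m+2$ has $\beta_{h,\bar h}=\beta(h,\bar h)t^m$, where $\beta$ is symmetric for odd $m$ and skew for even $m$. By \eqref{shape}, only $m=1,2,3,4,6$ can occur. Proposition \ref{lower} provides one form for each of $m=2,4,6$.

\emph{The cases $m=2,4$, and $m=3$ with $p\neq3$.} The derivative of $t^m$ is not constant, so $\beta$ is scalar by Lemma \ref{constraints}. For $m=3$ this forces $\beta=0$.

\emph{The case $m=6$.} Take $g_{14}=0$ and $g_{23}=1$. For $u$ large,
\[
\frac{(u+v)^6}{(u-v)^2}=u^4+8u^3v+30u^2v^2+72uv^3+\cdots.
\]
The expansion of \eqref{four} has no positive powers of $u$, so the coefficient of $uv^3$ in $P$ is $-72\beta(h^1,h^4)$. Expanding for $v$ large shows that it is $-8\beta(h^1,h^4)$. Since $64\ne0$, $\beta$ is scalar.

\emph{The case $m=1$.} If $d\ge2$, take $h^1=h^4=h$ in \eqref{residue}, with $h^2,h^3$ orthogonal to $h$ and $g_{23}=1$. This gives $\beta(h,h)=0$, so $\beta=0$. If $d=1$, then $\dim V_3=4$, and the relations of weight $3$ are spanned by $L_{-1}\omega\neq0$, where $\omega$ is the Virasoro vector.

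\emph{The case $m=p=3$.} Now $P$ is linear, and it is determined by the condition that \eqref{four} be bounded in each of $u,v,w$. The solution is
\begin{equation}\label{P}
P=-\sum_{i<j}(-1)^{i+j-1}g_{ij}\,\beta(h^k,h^l)(z_k-z_l),
\end{equation}
where $k<l$ are the other two positions. Conversely, any symmetric $\beta$ and \eqref{P} define a linear form $\ell$ on $V_5$. Its two- and four-point functions are elliptic along all neutral sets, because the residues \eqref{residue} vanish when $p=3$.

The remaining relations of weight $5$ involve six fermions. By skew-symmetry it suffices to consider $a_{(0)}b$ with $a=h_{-1}\bar h_{-1}\vac$ and $b=h^1_{-1}\cdots h^4_{-1}\vac$. For $f\in\h$ we have $[a_{(0)},f_{-1}]=(Xf)_{-2}$, where $Xf=\langle\bar h,f\rangle h-\langle h,f\rangle\bar h$. Hence
\begin{equation}\label{six}
\begin{gathered}
\ell(a_{(0)}b)=-\sum_{i<j}(-1)^{i+j-1}g_{ij}\,\gamma(h^k,h^l),\\
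\gamma(f,\bar f)=\beta(Xf,\bar f)-\beta(f,X\bar f).
\end{gathered}
\end{equation}
For $d=1$ we have $b=0$. For $d=2$, \eqref{six} is a multiple of
\[
\sum_i\gamma(\phi^i,\psi^i)=\pm\bigl(\beta(h,\bar h)-\beta(\bar h,h)\bigr)=0.
\]
So for $d\le2$ every symmetric $\beta$ occurs. For $d\ge3$ take $(h,\bar h)=(\phi^1,\phi^2)$ and $(h^1,\dots,h^4)=(\phi^3,\psi^3,\psi^2,\phi^1)$. Then \eqref{six} equals $\pm\beta(\phi^1,\phi^1)$. Any non-zero vector can serve as $\phi^1$, so $\beta=0$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $d\ge1$ and let $E$ be a Weierstrass cubic over a commutative ring $R$.
\begin{enumerate}
\item[{\rm(1)}] If $R$ is a field, then $\dim\CC_E(\F^+)=2^{2d-1}+n(E)$, with $n(E)$ given by \eqref{table}.
\item[{\rm(2)}] Let $\frac12\in R$ and write $E$ as $y^2=Q(x)$. If $d=1$, assume that $E$ has no cuspidal fibre. If $d=2$, assume that it has none in characteristic $3$. Then $H_E(\F^+)$ is free of rank $2^{2d-1}+3$, and the vectors listed in Proposition \ref{lower} form a basis.
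\end{enumerate}
\end{theorem}
\begin{proof}
(1) We may assume that the field is algebraically closed. Propositions \ref{noncusp} and \ref{cusp} leave only $y^2=x^3$ with $p=2$. Suppose that its coinvariants were finite-dimensional. By the graded Nakayama lemma, $H_E$ would be finitely generated over $\Z_{(2)}[a_1,\dots,a_6]$. Every fibre would then have dimension at least the generic rank $2^{2d-1}+3$. This contradicts the supersingular case.

(2) Over $R_0$ the surjection of Proposition \ref{lower} splits, so its kernel $K$ commutes with base change. The graded pieces of $K/(a_2,a_4,a_6)K$ are finitely generated $\Z[\frac12]$-modules. By Proposition \ref{cusp} they vanish outside weights $3$ and $5$. Hence $K$ is finitely generated. By (1), all fibres of $K\otimes_{R_0}R$ vanish, so this module is zero.
\end{proof}

By (1), none of the hypotheses in (2) can be removed.

\section{Values of pseudo-trace functions}\label{s5}

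In this section $V=\F^+$ is taken over $\C$, and $H$ denotes its coinvariants for the family \eqref{family}. We write $V_{[n]}$ and $L_{[n]}$ for the weight spaces and Virasoro operators of Zhu's second structure, $J_0(a)$ for the zero mode of $a$, and $q=\exp(2\pi i\tau)$.

\subsection{Closed formulas}

Choose the root $e=\wp(\pi i)=-\frac16+O(q)$. Then $\kappa=-e/2$ and $\delta=4q+O(q^2)$, and $R_1$ specializes to $\C[e,\delta]$, the ring of modular forms on $\Gamma_0(2)$. The ideal $(\delta)$ is spanned by the forms vanishing at $q=0$. For $a\in V_{[n]}$,
\begin{equation}\label{target}
\bigl(Z_0(a),Z_1(a)\bigr)\in\Bigl(\bigoplus_{j=0}^dM_{n-2j}(SL_2(\Z))\otimes\Lambda^{2j}\h\Bigr)\oplus M_n(\Gamma_0(2)).
\end{equation}
By Theorem \ref{main} the kernel of $(Z_0,Z_1)$ on $H$ is a torsion module. So this pair determines $S(a,\tau)$ for every one-point function $S$.

Consider the module $\F_+=\Lambda\h\otimes\F$, on which the zero modes act by multiplication in the first factor. The nilpotent part of $L_0$ is $\nu=\sum_i\phi^i\psi^i$. Let $\Str$ be the supertrace over the second factor, with values in $\Lambda\h$, and let $\int$ be the coefficient of $\prod_i\phi^i\psi^i$. The pseudo-trace functions of \cite[Sect.~6.3]{AN} are
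\[
\tfrac12\textstyle\int c\,\Str\bigl(J_0(a)q^{L_0+d/12}\bigr)\quad(c\in\ev\h)
\qquad\text{and}\qquad\tfrac12\tr_{\F}\bigl(J_0(a)q^{L_0+d/12}\bigr).
\]
Let $E_2=1-24\sum_{m\ge1}\sigma_1(m)q^m$.

\begin{proposition}\label{closed}
For every $a\in V$,
\begin{align*}
\Str\bigl(J_0(a)q^{L_0+d/12}\bigr)&=\eta(\tau)^{2d}\exp(2\pi i\tau\nu)\exp(-E_2\iota/12)Z_0(a),\\
\tr_{\F}\bigl(J_0(a)q^{L_0+d/12}\bigr)&=\bigl(\eta(2\tau)/\eta(\tau)\bigr)^{2d}Z_1(a).
\end{align*}
\end{proposition}
\begin{proof}
By associativity, $J_0(\Phi_I(z))$ is the weight-preserving part of the product of the fields $\sum_mh^i_m\exp(-mz_i)$. Move the zero modes to the left and apply Wick's theorem to the trace or supertrace over $\F$. The prefactors in the statement are the values at $a=\vac$. After division by them, cyclicity gives $m\langle h,\bar h\rangle/(1\pm q^m)$ for $h_m\bar h_{-m}$, with the upper sign for the trace. We thus obtain Gaussian maps whose series are
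\[
\sum_{m\ne0}\frac{ms^m}{1\pm q^m}=\sum_{l\in\Z}(\mp1)^l\frac{q^ls}{(1-q^ls)^2},\qquad s=\exp(-z).
\]
With the lower sign this is $\wp(z)-E_2/12$. With the upper sign it is periodic under $2\pi i$ and antiperiodic under $2\pi i\tau$, and has the same polar parts as $B$ in \eqref{B}. So it equals $B$.
\end{proof}

Setting $a=\vac$ recovers the vacuum values in \cite[Theorem 6.3.2]{AN}.

\subsection{The set of values}

The module $H$ allows modular forms as coefficients. We remove them by means of Virasoro descendants, a tool used for the same purpose in \cite{DM}.

\begin{lemma}\label{eis}
Let $W\subset H$ be the image of $V\otimes1$. Then $H=W+\sum_{m\ge2}\C G_{2m}\vac$.
\end{lemma}
\begin{proof}
Call the right side $W'$. The relation given by $f=\wp^{(2m-3)}$ and the Virasoro vector $\tilde\omega$ reads
\begin{equation}\label{vir}
L_{[-2m]}a=\sum_{j\ge0}\binom{2m+2j-1}{2j+1}G_{2m+2j}L_{[2j]}a\quad\text{in }H\qquad(m\ge2).
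\end{equation}
Since $V_{[0]}=\C\vac$, induction on the weight of $a$ gives $G_{2m}W\subset W'$. The central charge is $-2d$, so for $a=\tilde\omega$ equation \eqref{vir} gives
\[
G_{2m}\tilde\omega-r_mG_{2m+2}\vac\in W,\qquad r_m=dm(2m+1)/6>0.
\]
Multiply by $G_{2l}$, and subtract the same expression with $l$ and $m$ exchanged. This gives
\[
(r_mG_{2m+2}G_{2l}-r_lG_{2m}G_{2l+2})\vac\in W'\qquad(l,m\ge2).
\]
So for fixed $i+j$ the vectors $G_{2i}G_{2j}\vac$ with $i,j\ge2$ are positive multiples of each other modulo $W'$. The differential equation of $\wp$ expresses $G_{2i+2j}$ as a combination of these products with positive coefficients. Hence they all lie in $W'$. Thus $W'$ is a $\C[G_4,G_6]$-module containing $W$, and $W'=H$.
\end{proof}

\begin{theorem}\label{range}
Let $d\ge1$ and $n\ge0$. Let $(f,g)$ belong to the right side of \eqref{target}, and put $f^\circ=\varepsilon\exp(-E_2\iota/12)f\in\C[[q]]$. There is a vector $a\in V_{[n]}$ with $Z_0(a)=f$ and $Z_1(a)=g$ if and only if
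\[
g(q)\equiv f^\circ(-q)\pmod{q^2}.
\]
\end{theorem}
\begin{proof}
If $a$ exists, Proposition \ref{closed} gives
\[
2\tr_{\F^\pm}\bigl(J_0(a)q^{L_0}\bigr)=g\prod_{m\ge1}(1+q^m)^{2d}\pm f^\circ\prod_{m\ge1}(1-q^m)^{2d},
\]
where $\F^-$ is the odd part of $\F$. The congruence follows from $\F^-_0=0$ and $\F^+_1=0$.

Conversely, assume the congruence. Both $\kappa$ and $E_2/12$ have constant term $1/12$, so $g-\varepsilon\exp(-\kappa\iota)f$ is divisible by $\delta$. By \eqref{Z2} and Proposition \ref{lower}, $(f,g)$ is the image of an element of $H$ of weight $n$. By Lemma \ref{eis}, this element is $a+\lambda G_n\vac$ with $a\in V_{[n]}$, the second term being present only for even $n\ge4$. The sum of the coefficients of $q$ in $g$ and $f^\circ$ is then $2\lambda$ times the coefficient of $q$ in $G_n$. The sum is zero and the latter coefficient is not, so $\lambda=0$.
\end{proof}

\section{Abelian orbifolds}\label{s6}

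In this section $V$ is the orbifold attached to any grading group $A$, and all words consist of basis vectors.

\subsection{The dimension on an elliptic curve}

For a set $S$ of basis vectors, let $A_S\subset A$ be the subgroup generated by their degrees.

\begin{theorem}\label{abelian}
Let $E$ be an elliptic curve over an algebraically closed field $k$ of any characteristic. Then
\[
\dim\CC_E(V)=\sum_S\bigl|\Hom(A/A_S,E(k))\bigr|,
\]
where $S$ runs over the neutral subsets of $\{\phi^1,\psi^1,\dots,\phi^d,\psi^d\}$.
\end{theorem}
\begin{proof}
Let $m$ be the exponent of $A$. Factor multiplication by $m$ as a purely inseparable isogeny followed by a separable one, $\pi:\tilde E\to E$. We identify the formal groups through $\pi$. Put $\Pi=\ker\pi\cong E(k)[m]$ and $\Gamma=\Pi\otimes A$. The term of the sum belonging to $S$ equals $|\Pi\otimes A/A_S|$. Call a neutral word \emph{long} if it contains each basis vector at least $m$ times.

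\emph{Step 1: algebraicity.} Let $\ell\in\CC_E(V)$, let $I$ be a long word of length $n$, and let $K$ be the kernel of the degree map $\Z^n\to A$. We claim that the indicator vectors of the neutral sets generate $K$. Using dual pairs of letters, we can identify the positions that carry the same letter. Using sets of $m$ equal letters, we can then reduce each multiplicity to the range $[0,m)$. What remains is an indicator vector, which proves the claim.

Use all $r$ neutral sets in Lemma \ref{hartogs}. The substitution is a surjection $\mu:E^r\to E^n$. Let $\Delta$ be the sum of the divisors $z_i=z_j$, and let $D$ run over the ideal of $2\mu^*\Delta$ in $\OO^{\otimes r}$. We find that $\mu^*F_I$ is rational, with poles bounded by $2\mu^*\Delta$ on the affine part. The same bound holds along the divisors $u_j=0$, as they pass through the origin.

The surjection $\Z^r\to K$ splits, so $\mu$ is a projection onto a factor $E\otimes K$, followed by an isogeny onto $E^n$. Hence $F_I$ is rational on $E\otimes K$. As $m\Z^n\subset K$, the function $F_I(mz)$ is rational on $E^n$ and invariant under the image of $E(k)[m]\otimes K$. The fraction field of $k[[z_1,\dots,z_n]]$ is separable over $k(E^n)$. So $F_I$ is already rational on $\tilde E^n$, with at most double poles along $z_i-z_j\in\Pi$ and no others.

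Translations by $\Pi^n$ act on $F_I$ through the surjection $\Pi^n\to\Gamma$ that sends $\gamma$ to $\sum\gamma_i\otimes\alpha(h^i)$. Write $F_I^g$ for the translate by $g\in\Gamma$.

\emph{Step 2: the upper bound.} Suppose that the word $I\setminus\{i,j\}$ is long. Then
\begin{equation}\label{polar}
F_I^g-(-1)^{i+j-1}\langle h^i,h^j\rangle\,x(\pi(z_i-z_j))\,F^g_{I\setminus\{i,j\}}
\quad\text{has no pole along }z_i=z_j.
\end{equation}
For $g=0$ this follows from \eqref{wick}, and any $g$ is represented by a translation of the other variables.

For an arbitrary neutral word $I$, choose a long word $J$ made of consecutive pairs $(\psi^i,\phi^i)$. Define $F^g_I$ as the coefficient of the product of the double poles of these pairs in $F^g_{IJ}$. Given a second choice $J'$, apply \eqref{polar} to $IJJ'$ in both orders. This shows that $F_I^g$ depends neither on $J$ nor on its variables, and \eqref{wick} gives $F_I^0=F_I$.

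Since $g$ can be represented on the variables of $J$, these functions are skew-symmetric and satisfy \eqref{polar} for all $I,i,j$, the second term being omitted if $\langle h^i,h^j\rangle=0$. They vanish on $z_i=z_j$ if $h^i=h^j$. Translating $z_i$ by $\gamma\in\Pi$ adds $\gamma\otimes\alpha(h^i)$ to $g$.

Filter $\CC_E(V)$ by the least length of a word $I$ for which some $F_I^g$ is non-zero. At that length, \eqref{polar} and its translates show that each $F^g_I$ has no poles, so it is a constant. The constant is zero if $I$ repeats a letter. Otherwise it depends, up to sign, only on the set $S$ of letters and on the image of $g$ in $\Pi\otimes A/A_S$. Hence $\dim\CC_E(V)\le\sum_S|\Pi\otimes A/A_S|$.

\emph{Step 3: the lower bound.} Let $C$ be the quotient of $k[\Gamma]\otimes\Lambda\h$ by the relations $[\gamma\otimes\alpha(h)]h=h$, for $\gamma\in\Pi$ and basis vectors $h$. Its neutral part is
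\[
C^0=\bigoplus_{S\text{ neutral}}k[\Pi\otimes A/A_S]\prod_{h\in S}h.
\]
Let $\tilde x$ be a Weierstrass coordinate of $(\tilde E,\pi^*\varpi)$. By \eqref{der} it has the same polar part as $x$ at the origin. Let $Z:V\to C^0$ be the Gaussian map with
\[
\xi_h=h,\qquad B_h(z)=\sum_{\gamma\in\Pi}[\gamma\otimes\alpha(h)]\,\tilde x(z-\gamma).
\]
Translating $z_i$ by $\gamma$ multiplies $Z(\Phi_I)$ by $[\gamma\otimes\alpha(h^i)]$. So $Z(\Phi_I)$ is elliptic along neutral sets, and $Z$ factors through $H_E(V)$.

Let $\lambda$ be a linear form on $C^0$ that kills $Z(V)$. Translate the identity $\lambda(Z\Phi_{IJ})=0$, with $J$ as above, and take the coefficient of the double poles of $J$. This gives $\lambda([g]Z\Phi_I)=0$ for all $g$ and $I$. By \eqref{gauss} and induction on $|S|$, $Z(V)$ generates $C^0$ over $k[\Gamma]$. So $\lambda=0$, and $Z$ is surjective.
\end{proof}

\subsection{Comparison with Zhu's algebra}

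For $\F^+$ over $\C$, the dimension does not change at the nodal cubic. This fails for some other orbifolds.

\begin{proposition}
Let $k=\C$, $d=3$ and $A=\Z/6$, and let $\phi^1,\phi^2,\phi^3$ have degrees $1,1,3$. Then $\dim\CC(V)$ is strictly smaller than the dimension of the space of symmetric linear functions on $A_0(V)$.
\end{proposition}
\begin{proof}
A cyclic orbifold of a simple $C_2$-cofinite vertex operator algebra of CFT type is $C_2$-cofinite \cite{M2}. So $V=(\F^+)^{\Z/3}$ is $C_2$-cofinite, and its coinvariants for \eqref{family} are finitely generated \cite{Z}. They are graded by the charges in $\Z^3$ of the maximal torus of $Sp(6)$. In each charge, the nodal fibre is at least as large as a general smooth fibre. By Sect.~\ref{s31} it suffices to find a charge in which it is larger.

Take the charge of $\epsilon=\phi^1\psi^2$. The isomorphism $Z$ of Step 3 preserves charges. The two sets $S$ of this charge are $\{\phi^1,\psi^2\}$ and $\{\phi^1,\psi^2,\phi^3,\psi^3\}$, and both have $A_S=A$. So the smooth fibres have dimension $2$ in this charge.

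The algebra $A_0(V)$ acts on the top level of $\F_+$ through the commutative ring $\ev\h$. The coefficients of $\epsilon$ and $\epsilon\phi^3\psi^3$ give two independent symmetric linear functions, on which $[\omega]$ acts nilpotently.

For a third, take the part of degree $3\in A$ of $\Lambda(\phi^1,\psi^2)\otimes\F$, with the other zero modes acting as $0$. Its lowest weight is $1$. Its top level is free over $\C[\epsilon]/(\epsilon^2)$ with basis $\phi^3_{-1}\vac,\psi^3_{-1}\vac$. The coefficient of $\epsilon$ in the trace over this ring is a symmetric linear function of the required charge. It takes the value $2$ at $\phi^1_{-1}\psi^2_{-1}\vac$. Since $[\omega]$ acts on it as $1$, it is independent of the other two.
\end{proof}

Our method uses the decomposition of $\h$ into characters, and it does not reach non-abelian groups. We leave the following open; Theorem \ref{abelian} proves it for abelian $G$.

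\begin{conjecture}
Let $k$ be algebraically closed of characteristic $p>0$, and let $G\subset Sp(2d,k)$ be a finite group of even order prime to $p$ that contains $-1$. Then $\dim\CC_E(\F^G)$ is the same for all elliptic curves $E$ over $k$, and equals the dimension for a lift of $G$ to characteristic zero.
\end{conjecture}

\begin{thebibliography}{AN}
\bibitem[A]{A} T.~Abe, A $\Z_2$-orbifold model of the symplectic fermionic vertex operator superalgebra, Math. Z. 255 (2007).
\bibitem[AC]{AC} D.~Adamovi\'c and A.~\v{C}eperi\'c, On Zhu's algebra and $C_2$-algebra for symplectic fermion vertex algebra $SF(d)^+$, arXiv:2005.13842.
\bibitem[AN]{AN} Y.~Arike and K.~Nagatomo, Some remarks on pseudo-trace functions for orbifold models associated with symplectic fermions, arXiv:1104.0068.
\bibitem[DM]{DM} C.~Dong and G.~Mason, Monstrous moonshine of higher weight, Acta Math. 185 (2000).
\bibitem[FB]{FB} E.~Frenkel and D.~Ben-Zvi, \emph{Vertex Algebras and Algebraic Curves}, 2nd ed., Amer. Math. Soc., 2004.
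\bibitem[GR]{GR} A.~M.~Gainutdinov and I.~Runkel, The non-semisimple Verlinde formula and pseudo-trace functions, J. Pure Appl. Algebra 223 (2019).
\bibitem[Gr]{Gr} C.~Griffin, Conformal blocks for modular vertex algebras, arXiv:2609.38376.
\bibitem[GZ]{GZ} B.~Gui and H.~Zhang, How are pseudo-$q$-traces related to (co)ends?, arXiv:2508.04532.
\bibitem[L]{L} H.~Li, Vertex $F$-algebras and their $\phi$-coordinated modules, J. Pure Appl. Algebra 215 (2011).
\bibitem[M1]{M1} M.~Miyamoto, Modular invariance of vertex operator algebras satisfying $C_2$-cofiniteness, Duke Math. J. 122 (2004).
\bibitem[M2]{M2} M.~Miyamoto, $C_2$-cofiniteness of cyclic-orbifold models, Comm. Math. Phys. 335 (2015).
\bibitem[Ri]{Ri} A.~Riesen, Associated varieties of finite-group orbifolds, arXiv:2611.03611.
\bibitem[Ru]{Ru} I.~Runkel, A braided monoidal category for free super-bosons, arXiv:1209.5554.
\bibitem[Si]{Si} J.~H.~Silverman, \emph{The Arithmetic of Elliptic Curves}, 2nd ed., Springer, 2009.
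\bibitem[St]{St} M.-N.~Steffen, One-point functions for $C_2$-cofinite VOAs: pseudo-traces and trace spaces of projective modules, arXiv:2606.19622.
\bibitem[Z]{Z} Y.~Zhu, Modular invariance of characters of vertex operator algebras, J. Amer. Math. Soc. 9 (1996).
\end{thebibliography}

\end{document}
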